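\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\bx}{{\bf x}}
\newcommand{\trans}{^{\top}}
\newcommand{\mtx}[1]{\begin{bmatrix} #1 \end{bmatrix}}

\title{A Counting Proof of the Sparsity Bound for a Positive Definite Matrix and Its Inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta, Hogben, Shader, and Wong proved that an irreducible $n\times n$ positive definite matrix and its inverse together have at least $8n-8$ nonzero entries. From this they obtained the minimum number of edges in a connected graph that allows a symplectic positive definite matrix. We give a short, direct proof of their theorem. The vertices are listed by a breadth-first search that alternates between the graph of the matrix and the graph of its inverse, and each edge is counted at its later endpoint. No induction on the order, matrix elimination, or division into cases is needed.
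\end{abstract}

\noindent{\bf Keywords} positive definite matrices, inverse pairs, sparsity, symplectic matrices, graphs.

\noindent{\bf AMS subject classification} 15A09, 15B48, 05C50.

\section{Introduction}\label{s:intro}

\subsection{Motivation}

The \emph{inverse symplectic eigenvalue problem of a graph}, introduced by Gupta, Hogben, Shader, and Wong \cite{GHSW}, asks for the symplectic spectra of the positive definite matrices that have a given labeled graph. The extreme case, in which all symplectic eigenvalues coincide, occurs precisely when a positive multiple of the matrix is symplectic. It is shown in \cite{GHSW} that a connected graph of order $2p$ needs at least $3p-2$ edges to allow such a matrix. Behind this result is a theorem that makes no reference to symplectic structure \cite[Theorem 2.6]{GHSW}: if $M$ is an irreducible $n\times n$ positive definite matrix, then $M$ and $M^{-1}$ together have at least $8n-8$ nonzero entries. The purpose of this note is to give a simpler proof of that theorem.

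Section~\ref{ss:contrib} lists what is done here, Section~\ref{ss:earlier} describes the earlier work on which it draws, and Section~\ref{ss:notation} fixes notation.

\subsection{Summary of contributions}\label{ss:contrib}

This note contains the following.
\begin{itemize}
\renewcommand{\labelitemi}{$\circ$}
\item A self-contained proof of the bound $8n-8$, consisting of one lemma about neighborhoods and one count of edges (Section~\ref{s:sparse}).
\item For completeness, the deduction of the bound for symplectic matrices and the construction showing that both bounds are sharp, following \cite{GHSW} (Section~\ref{s:symp}).
\item The observation that the same proof covers complex Hermitian positive definite matrices, as well as a class of matrices over any field (Section~\ref{s:conclude}).
\end{itemize}

\subsection{Earlier work on sparsity bounds}\label{ss:earlier}

The only previous proof of the theorem that we know of is the one in \cite{GHSW}. It proceeds by induction on $n$, removing a vertex of degree at most two by a congruence. There are three branches: the vertex has degree one; it has degree two and the smaller matrix is irreducible; or it has degree two and the smaller matrix is reducible. The last branch requires explicit block forms for both matrices and a further analysis of degrees.

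Bounds of this type are older for orthogonal matrices. Fiedler conjectured that a fully indecomposable $n\times n$ orthogonal matrix has at least $4n-4$ nonzero entries; see \cite{BBS,S97} for proofs. The argument closest to ours is due to Barrett et al.\ \cite[Lemma 3.2]{B+23}, who showed that a connected graph of order $n\ge3$ that allows a symmetric orthogonal matrix has at least $2n-4$ edges. They partition the vertices by distance from a vertex of minimum degree, find two predecessors for each vertex beyond the first layer, and, when necessary, recover an additional edge in the last layer. We borrow this scheme. The new ingredients are that the layers are grown alternately in two graphs, and that positive definiteness supplies a third edge for each vertex.

Part (a) of Lemma~\ref{l:nbhd} is the familiar observation, central to \cite{BBS}, that the supports of two orthogonal vectors cannot meet in exactly one position. In the language of zero forcing, it says that a certain set is a fort \cite{FH18}. Part (b) is a local connectivity statement. A global statement of a similar kind, that the edges common to the graphs of $M$ and $M^{-1}$ form a connected spanning subgraph when $M$ is irreducible, follows from \cite[Theorem A]{BKKR}. None of these results is assumed below.

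\subsection{Notation and Terminology}\label{ss:notation}

Matrices are real unless otherwise stated, and positive definite matrices are symmetric. We write $\#(A)$ for the number of nonzero entries of $A$. The principal submatrix of $A$ and the subvector of $\bx$ indexed by a set $C$ are $A[C]$ and $\bx[C]$.

The \emph{graph} $\G(A)$ of a symmetric $n\times n$ matrix $A=[a_{ij}]$ has vertex set $V=\{1,\dots,n\}$, with distinct $i$ and $j$ adjacent exactly when $a_{ij}\ne0$. The matrix $A$ is \emph{irreducible} when $\G(A)$ is connected. Because the inverse of a direct sum is a direct sum, an invertible symmetric matrix is irreducible if and only if its inverse is.

For a graph $G$ and a set $S$ of vertices, $G[S]$ is the subgraph induced by $S$, and the \emph{closed neighborhood} $N_G[S]$ consists of $S$ and all vertices with a neighbor in $S$. A neighbor in the graph $G$ is called a \emph{$G$-neighbor}.

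\section{Sparsity of a positive definite matrix and its inverse}\label{s:sparse}

All of the linear algebra is contained in the next lemma, which describes how a closed neighborhood in the graph of $M$ sits inside the graph of $M^{-1}$.

\begin{lem}\label{l:nbhd}
Let $M$ be positive definite, $G=\G(M)$, and $H=\G(M^{-1})$. Let $S\subseteq V$ be nonempty and let $T=N_G[S]$. Then:
\begin{enumerate}[$(a)$]
\item No vertex outside $T$ has exactly one $H$-neighbor in $T$.
\item Every component of $H[T]$ contains a vertex of $S$.
\end{enumerate}
The same statements hold with $G$ and $H$ interchanged.
\end{lem}

\begin{proof}
Write $M=[m_{ij}]$ and $M^{-1}=K=[k_{ij}]$, and let $u\in T$. There is an $s\in S$ with $m_{us}\ne0$ (if $u\in S$, take $s=u$). Let $\bx$ be column $s$ of $M$. Then $x_u\neq0$, the vector $\bx$ vanishes outside $T$, and $K\bx$ is column $s$ of the identity matrix. Hence
\begin{equation}\label{eq:zero}
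\sum_{t\in T}k_{vt}x_t=0\qquad\mbox{for all } v\notin S.
\end{equation}

$(a)$: If $u$ were the only $H$-neighbor in $T$ of some $v\notin T$, then the sum in \eqref{eq:zero} would have exactly one nonzero term, which is impossible.

$(b)$: Let $C$ be the vertex set of the component of $H[T]$ containing $u$. If $C$ were disjoint from $S$, then the equations \eqref{eq:zero} with $v\in C$ would read $K[C]\,\bx[C]={\bf 0}$. This is impossible because $K[C]$ is positive definite and $x_u\ne0$.

For the last assertion, replace $M$ by $M^{-1}$.
\end{proof}

\begin{thm}\label{t:main}{\rm\cite[Theorem 2.6]{GHSW}}
Every irreducible $n\times n$ positive definite matrix $M$ satisfies
\[
\#(M)+\#(M^{-1})\ge 8n-8.
\]
\end{thm}

\begin{proof}
The inequality is trivial for $n=1$, so let $n\ge2$. The graphs $G=\G(M)$ and $H=\G(M^{-1})$ are both connected. Let $\delta$ be the smallest vertex degree that occurs in either graph. Interchanging $M$ and $M^{-1}$ if necessary, we may choose a vertex $r$ of degree $\delta$ in $G$.

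Let $G_1,G_2,G_3,\ldots$ be the alternating sequence $G,H,G,\ldots$, and define
\[
S_0=\{r\},\qquad S_k=N_{G_k}[S_{k-1}],\qquad L_k=S_k\setminus S_{k-1}\qquad(k\ge1).
\]
By connectivity, the sets $S_k$ grow until they equal $V$. So the layers $L_k$ partition $V\setminus\{r\}$, and $|L_1|=\delta$. List the vertices starting with $r$, then $L_1$, then $L_2$, and so on. Within $L_k$, list them in order of nondecreasing distance from $S_{k-1}$ in the graph $G_{k+1}[S_k]$. These distances are finite by Lemma~\ref{l:nbhd}$(b)$.

For $v\in L_k$, let $a(v)$ be the number of $G_k$-neighbors of $v$ that precede $v$ in the list, and let $b(v)$ be the number of $G_{k+1}$-neighbors that do so. Counting each edge of $G$ and each edge of $H$ at its later endpoint gives
\[
|E(G)|+|E(H)|=\sum_{v\ne r}a(v)+\sum_{v\ne r}b(v).
\]

By definition, each $v\in L_k$ has a $G_k$-neighbor in $S_{k-1}$. If $k\ge2$, then it has at least two, by Lemma~\ref{l:nbhd}$(a)$ applied to $S_{k-1}=N_{G_{k-1}}[S_{k-2}]$. Since $|L_1|=\delta$,
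\begin{equation}\label{eq:a}
\sum_{v\ne r}a(v)\ge 2(n-1)-\delta.
\end{equation}

Each $v\in L_k$ has $b(v)\ge1$, because the next vertex on a shortest path from $v$ to $S_{k-1}$ in $G_{k+1}[S_k]$ precedes $v$. The last vertex $z$ in the list is preceded by all of its neighbors, so $b(z)\ge\delta$. Therefore
\begin{equation}\label{eq:b}
\sum_{v\ne r}b(v)\ge (n-2)+\delta.
\end{equation}

Adding \eqref{eq:a} and \eqref{eq:b} gives $|E(G)|+|E(H)|\ge 3n-4$. Each edge accounts for two nonzero entries, and the $2n$ diagonal entries of $M$ and $M^{-1}$ are positive. Thus $\#(M)+\#(M^{-1})\ge 2(3n-4)+2n=8n-8$.
\end{proof}

\section{Symplectic positive definite matrices and sharpness}\label{s:symp}

Let $n=2p$ and $\Omega=\mtx{O&I\\-I&O}$, with blocks of order $p$. An $n\times n$ matrix $A$ is \emph{symplectic} if $A\trans\Omega A=\Omega$. The next corollary is obtained just as in \cite{GHSW}.

\begin{cor}\label{c:symp}{\rm\cite[Corollary 2.7]{GHSW}}
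If $M$ is an irreducible symplectic positive definite matrix of order $n=2p$, then $\#(M)\ge4n-4$ and $|E(\G(M))|\ge 3p-2$.
\end{cor}

\begin{proof}
From $M\Omega M=\Omega$ we get $M^{-1}=\Omega\trans M\Omega$. Since $\Omega$ is a signed permutation matrix, $\#(M^{-1})=\#(M)$. Theorem~\ref{t:main} now gives $\#(M)\ge4n-4$, and so $|E(\G(M))|=\frac12(\#(M)-n)\ge3p-2$.
\end{proof}

Both bounds are attained. The next example is the triangular path construction of \cite[Section 2.3]{GHSW}, written so that odd orders are included.

\begin{ex}\label{e:sharp}
Let $n\ge2$, and let $B$ be the $(0,1)$ biadjacency matrix of the path $v_1v_2\cdots v_n$. Its rows are indexed by $v_1,v_3,\ldots$ in increasing order, and its columns by $v_2,v_4,\ldots$ in decreasing order. Set $R=\mtx{I&B\\O&I}$ and $M=R\trans R$. Then $M$ is positive definite, and
\[
M=\mtx{I&B\\B\trans&I+B\trans B},\qquad
M^{-1}=\mtx{I+BB\trans&-B\\-B\trans&I}.
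\]
The $n-1$ edges of the path belong to both graphs, so $M$ is irreducible. Each of the $n-2$ pairs $v_iv_{i+2}$ is an edge of exactly one of the graphs, and there are no other edges. The total is $3n-4$ edges, so equality holds in Theorem~\ref{t:main}.

If $n=2p$, then the $(i,j)$-entry of $B$ is nonzero exactly when $i+j\in\{p+1,p+2\}$, so $B$ is symmetric. Then $R$ and $R\trans$ are symplectic, hence so is $M$, and equality holds in Corollary~\ref{c:symp}.
\end{ex}

\section{Concluding remarks}\label{s:conclude}

The proof accounts for the form of the bound. Each vertex other than $r$ contributes three edges, with a loss of $\delta$ in the first layer and a gain of $\delta-1$ at the last vertex. The total is $3(n-1)-1$, whatever the value of $\delta$.

Only two properties of $M$ and $M^{-1}$ were used in Section~\ref{s:sparse}: their zero patterns are symmetric, and their principal submatrices are invertible. Theorem~\ref{t:main} therefore holds, with the same proof, for every irreducible inverse pair over any field that has these two properties. In particular, it holds for complex Hermitian positive definite matrices. The second property cannot simply be dropped, since the adjacency matrix of the path on four vertices and its inverse have only six nonzero entries each.

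\end{document}
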